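# Multi-pole solitons of arbitrary order under helicoidal spin-orbit coupling beyond integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-pole (MP) solitons are trains of $N$ equal pulses whose separations grow as $\ln t$. In binary Bose-Einstein condensates with helicoidal spin-orbit coupling (SOC), they have been found only when the model is equivalent to the integrable Manakov system. We prove that they exist, for every $N$, in the presence of Zeeman splitting and unequal interaction constants, at every velocity except one critical value $v_*$. Any soliton satisfying three single-soliton conditions generates such trains. We verify the conditions at small amplitude for arbitrary Zeeman splitting and attractive interactions. For equal interactions, we also verify them at large amplitude for arbitrary splitting, and at any amplitude for weak splitting. The positions and phases of the pulses are obtained explicitly, including their constant terms. At $v=v_*$, an arbitrarily weak Zeeman field excludes mirror-symmetric double-pole states of the lower-energy stripe soliton. The helicity moves $v_*$ away from zero, so static MP stripe solitons survive.

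## I. INTRODUCTION

When $N$ eigenvalues of the Zakharov-Shabat problem merge, the $N$-soliton solution of the nonlinear Schrödinger equation (NLSE) becomes an MP soliton [1,2]. It splits into $N$ pulses of equal height which drift apart logarithmically. For the scalar NLSE, this asymptotic form is known for every $N$ [3]. Vector double-pole (DP) solitons are known too [4].

Ding, Zhou, and Malomed [5] recently constructed MP solitons and breathers in condensates with helicoidal SOC, and computed the trajectories of double- and triple-pole stripe solitons. Their construction uses a gauge transformation to the Manakov system, which requires equal interaction constants and no Zeeman splitting. With the splitting included, solitons still travel freely, but they collide inelastically and integrability is lost [6,7]. Galilean invariance is lost as well [8]. An MP soliton requires an exact coincidence of eigenvalues, so its survival under these perturbations is not evident.

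Much less is known about logarithmic trains in nonintegrable models. Two-soliton states were constructed for the scalar NLSE by Nguyen [9], for coupled cubic NLSEs by Martel and Nguyen [10], and in a delta potential by Gustafson and Inui [11]. Lan and Yuan obtained three solitons for the critical Korteweg-de Vries equation [12]. Jendrej and Lawrie treated any number of kinks of a real field, which carry no phase [13]. Longer NLSE trains are described approximately by the tail-interaction method [14] and the complex Toda chain [15]. To our knowledge, no published construction covers the present model outside its integrable limit, even for $N=2$.

Here we extend the zero-background MP solitons of Ref. [5] to the nonintegrable model, for all $N$. We reduce the field equation to equations for the pulses, with an error of arbitrarily high order, and then correct the result to an exact solution. Integration backward from large times is due to Merle and Martel [16]. The use of a high-order approximation to absorb losses in the estimates follows Ref. [17].

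Section II sets up the model and states the general result, which is proved in Section III. Section IV verifies its conditions in explicit regimes. Section V treats the critical velocity, and Section VI concludes.

## II. THE MODEL AND THE GENERAL MULTI-POLE LAW

We consider the Gross-Pitaevskii system

$$
i\Psi_t=\tfrac12Q^2\Psi+\tfrac{\Delta}{2}\sigma_3\Psi-G(\Psi),\qquad
G_j(\Psi)=\sum_{l=1}^2 g_{jl}|\Psi_l|^2\Psi_j. \tag{1}
$$

Here $Q=p+\alpha(\sigma_1\cos2\kappa x+\sigma_2\sin2\kappa x)$ with $p=-i\partial_x$, $\Delta$ is the Zeeman splitting, and $g_{jl}=g_{lj}>0$. We assume $k=\sqrt{\alpha^2+\kappa^2}>0$. The attractive model of Ref. [5] has $\Delta=0$ and $g_{jl}=1$.

The substitution

$$
\Psi=\exp\!\left[-i\kappa x\sigma_3+i\left(vx-\tfrac12v^2t-\mu t\right)\right]u(x-vt,t)
$$

turns Eq. (1) into

$$
iu_t=h(p)u-G(u),\qquad h(p)=\tfrac12(p+\Sigma)^2+\Omega-\mu, \tag{2}
$$

where $\Sigma=\alpha\sigma_1-\kappa\sigma_3$ and $\Omega=v\Sigma+\frac\Delta2\sigma_3$ are real symmetric matrices.

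We use the real scalar product $\langle u,w\rangle=\mathrm{Re}\int u^\dagger w\,dx$, and $\|\cdot\|$ denotes the $H^1$ norm. Equation (2) reads $iu_t=S'(u)$, with

$$
S(u)=\tfrac12\langle hu,u\rangle-\tfrac14\langle G(u),u\rangle .
$$

It conserves $S$ and $\langle u,u\rangle$. As usual for one-dimensional cubic NLSEs, it is globally well posed in $H^1$ and preserves higher Sobolev regularity.

Let $\mu_c$ be the bottom of the spectrum of $\frac12(p+\Sigma)^2+\Omega$. We take $\mu<\mu_c$, so that $h>0$. A direct calculation gives

$$
\det h(p)=\Big(\frac{p^2+k^2}{2}-\mu\Big)^2-k^2(p+v-v_*)^2-\frac{\alpha^2\Delta^2}{4k^2},\qquad v_*=\frac{\kappa\Delta}{2k^2}. \tag{3}
$$

This quartic has no real roots and no cubic term. Its roots are therefore $b_1\pm ia_1$ and $-b_1\pm ia_2$, with $0<a_1\le a_2$. Its linear term yields

$$
b_1(a_2^2-a_1^2)=4k^2(v-v_*). \tag{4}
$$

Hence, for $v\ne v_*$, the two decay rates differ and all roots are simple.

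A soliton is a nonzero $H^1$ solution of $h\phi=G(\phi)$. It tends to a hyperbolic equilibrium of this ordinary differential equation. Such a solution equals, up to exponentially smaller terms, a nonzero combination of linear modes with a common decay rate ([18], Chap. 13). For $v\ne v_*$ this gives

$$
\phi(x)=e^{iPx}\left[\mathbf c+O(e^{-\delta x})\right],\quad x\to+\infty,\qquad P=b+ia, \tag{5}
$$

and the differentiated formula also holds. Here $a\in\{a_1,a_2\}$, $h(P)\mathbf c=0$, and $\mathbf c\neq0$. Throughout, $\delta$ denotes a small positive constant.

We call a soliton *admissible* if it satisfies three conditions.

1. It is invariant under the reversal $\mathcal Ru(x)=u^*(-x)$.
2. The Hessian $L=S''(\phi)$ has exactly one negative eigenvalue, its kernel is spanned by $i\phi$ and $\phi_x$, and $\langle L^{-1}\phi,\phi\rangle<0$.
3. Its decay rate obeys $a<2a_1$.

Condition 2 is the usual stability criterion: its last inequality says that the atom number decreases with $\mu$. Condition 3 holds whenever $a=a_1$ or $a_2<2a_1$.

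For $z=(\theta,y)$, write $T(z)u=e^{i\theta}u(x-y)=e^{iz\cdot B}u$, where $B=(1,-p)$. We define two pairs of functions and a $2\times2$ matrix by

$$
\xi=iB\phi,\qquad L\zeta=-B\phi,\qquad M=\langle B\phi,\zeta\rangle=-\langle L\zeta,\zeta\rangle . \tag{6}
$$

The pair $\xi$ spans $\ker L$. The equation for $\zeta$ is solvable because $\langle B\phi,\xi\rangle=0$, and we choose $\zeta\perp\ker L$. The mass matrix $M$ is invertible (Appendix A). Finally, put

$$
d=\Big(\frac ba,\frac1a\Big),\qquad J=-i\,\mathbf c^T(P+\Sigma)\,\mathbf c .
$$

The number $J$ is nonzero. Indeed, $h(P)$ is symmetric and of rank one, so its adjugate is a nonzero multiple of $\mathbf c\mathbf c^T$. Thus $J$ is a nonzero multiple of $(\det h)'(P)$, and $P$ is a simple root.

**Result 1.** *Let $v\ne v_*$ and let $\phi$ be admissible. For every $N\ge2$, Eq. (2) has a solution such that, as $t\to+\infty$,*

$$
\Big\|u(t)-\sum_{j=1}^Ne^{i\theta_j(t)}\phi\big(\cdot-y_j(t)\big)\Big\|=O(t^{-1}),
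$$

*where, for some $\gamma>0$,*

$$
\begin{aligned}
y_{j+1}-y_j&=\frac1a\ln\frac{t^2}{j(N-j)}+y_*+O(t^{-\gamma}),\\
\theta_{j+1}-\theta_j&=\frac ba\ln\frac{t^2}{j(N-j)}+\theta_*+O(t^{-\gamma}).
\end{aligned} \tag{7}
$$

*The constants $z_*=(\theta_*,y_*)$ do not depend on $j$ or $N$, and are fixed by*

$$
Je^{-i\theta_*+iPy_*}=-d\cdot Md+i(Md)_1 . \tag{8}
$$

Since $Md\ne0$, the right-hand side of Eq. (8) is nonzero. It therefore determines $y_*$ uniquely, and $\theta_*$ modulo $2\pi$.

## III. MULTI-POLE SOLITONS OF ARBITRARY ORDER

We describe the train by coordinates $z_j=(\theta_j,y_j)$ and their rates of change $\nu_j\in\mathbb R^2$. Set

$$
D=\min_j(y_{j+1}-y_j),\qquad r=e^{-aD/2},\qquad \rho=r+|\nu|,
$$

and assume that $\rho$ is small. Let $\phi_j,\xi_j,\zeta_j$ be the images of $\phi,\xi,\zeta$ under $T(z_j)$. Put $\Phi=\sum_j\phi_j$ and $L_z=S''(\Phi)$.

By condition 3, we can fix $a'$ with $a/2<a'<a_1$. The soliton and all its derivatives are $O(e^{-a|x|})$. The functions $\zeta$ and all their derivatives are $O(e^{-a'|x|})$, because $\zeta=h^{-1}[G'(\phi)\zeta-B\phi]$ and the Green's function of $h$ decays as $e^{-a_1|x|}$.

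We need two linear facts, proved in the appendices. First, there are constants $c_0,C_0>0$ such that

$$
\langle L_zw,w\rangle+C_0\sum_j\left(\langle w,\phi_j\rangle^2+|\langle w,i\zeta_j\rangle|^2\right)\ge c_0\|w\|^2 . \tag{9}
$$

Second, the equation

$$
L_zW-i\sum_j\tilde f_j\cdot\zeta_j=E \tag{10}
$$

is solved by a linear operator $E\mapsto(W,\tilde f)$. This operator and each of its $z$-derivatives are bounded from $H^s$ to $H^{s+2}\times\mathbb R^{2N}$, uniformly in $z$, for every $s\ge0$.

### A. Reduction to the motion of the pulses

We seek a field $U(z,\nu)$ and accelerations $f(z,\nu)$ such that $U$ nearly solves Eq. (2) whenever $\dot z=\nu$ and $\dot\nu=f$. The error is

$$
E=i(\nu\cdot\partial_z+f\cdot\partial_\nu)U-S'(U). \tag{11}
$$

Let $\mathcal O_n$ be the class of polynomials in $\nu$, with smooth $z$-dependent coefficients, that have the following property. The coefficient of a monomial of degree $m$, and each of its $z$-derivatives, is $O(r^{\max(n-m,0)})$. For functions of $x$, this is required in every Sobolev norm. Elements of $\mathcal O_n$ are $O(\rho^n)$, and

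$$
\mathcal O_n\mathcal O_m\subset\mathcal O_{n+m},\qquad \partial_z\mathcal O_n\subset\mathcal O_n,\qquad \partial_\nu\mathcal O_n\subset\mathcal O_{n-1}.
$$

Start from $U_1=\sum_j(\phi_j+\nu_j\cdot\zeta_j)$ and $f=0$. The error is

$$
E_1=\sum_jT(z_j)E_0(\nu_j)+I+R,\qquad I=G(\Phi)-\sum_jG(\phi_j). \tag{12}
$$

The one-pulse term is $E_0(\nu)=-\nu\cdot B(\phi+\nu\cdot\zeta)-S'(\phi+\nu\cdot\zeta)$. By Eq. (6), it has no constant or linear part. The term $R$ collects the cross terms of $G(U_1)$ that contain $\nu$.

Every term of $I$ or $R$ has three factors, two of which belong to different pulses. Bound the product of these two in the maximum norm, and the third factor in $L^2$. This gives $I=O(e^{-aD})$, while the coefficients of $R$ are $O(e^{-a'D})$. The same bounds hold for all derivatives. Hence $E_1\in\mathcal O_2$ and $R=O(\rho^{2+\delta})$.

Suppose now that $U-U_1\in\mathcal O_2$, $f\in\mathcal O_2$, and $E\in\mathcal O_n$ for some $n\ge2$. Equation (10) supplies $W,\tilde f\in\mathcal O_n$. The error of the pair $(U+W,f+\tilde f)$ is exactly

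$$
\begin{aligned}
&i(\nu\cdot\partial_z+f\cdot\partial_\nu)W
+i\sum_j\tilde f_j\cdot\left[\partial_{\nu_j}(U+W)-\zeta_j\right]\\
&\qquad+\left[G(U+W)-G(U)-G'(\Phi)W\right].
\end{aligned}
$$

All three terms belong to $\mathcal O_{n+1}$, since $U-\Phi$ and $\partial_{\nu_j}(U+W)-\zeta_j$ belong to $\mathcal O_1$.

By induction, we can achieve $E\in\mathcal O_n$ for any prescribed $n\ge3$. All corrections after the first belong to $\mathcal O_3$.

### B. The interaction force

To find the leading part of $f$, take the scalar product of Eq. (10), with $E=E_1$, with $\xi_j$. We have $L_z\xi_j=O(r^2)$, and overlaps of functions attached to different pulses are $O(r)$. Moreover, $\langle E_0,\xi\rangle=0$, because $E_0$ is even and $\xi$ is odd under $\mathcal R$. Thus

$$
Mf_j=-\langle I,\xi_j\rangle+O(\rho^{2+\delta}).
$$

The expression $\langle I,\xi_j\rangle$ is a sum of integrals of four factors. Unless three factors belong to pulse $j$, the four can be grouped into two pairs, each joining different pulses. Such integrals are $O(r^3)$. The remaining terms are

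$$
\langle G'(\phi_j)\phi_l,\xi_j\rangle=\partial_{z_j}\langle\phi_l,G(\phi_j)\rangle,\qquad l\neq j .
$$

The overlap $\langle\phi_l,G(\phi_j)\rangle=\langle\phi_l,h\phi_j\rangle$ is symmetric in $j,l$ and depends only on $z_l-z_j$.

By Eq. (5) and condition 1, $\phi(x)=e^{iP^*x}\mathbf c^*+O(e^{(a+\delta)x})$ on the whole line, and similarly for $\phi_x$. Since $G(\phi)=O(e^{-3a|x|})$, for $y\to+\infty$ we obtain

$$
\langle T(z)\phi,G(\phi)\rangle=\mathrm{Re}\Big[e^{-i\theta+iPy}\int e^{-iPx}\mathbf c^Th\phi\,dx\Big]+O(e^{-(a+\delta)y}), \tag{13}
$$

with the same error bound for the gradient in $z$.

To evaluate the integral, put $\chi=e^{-iPx}\phi$. This function tends to $\mathbf c$ at $+\infty$ and to $0$ at $-\infty$, while $\chi_x\to0$ at both ends. Because $\mathbf c^Th(P)=0$, the integrand is $\mathbf c^T[(P+\Sigma)p+\frac12p^2]\chi$. Its integral is $J$. Consequently,

$$
\begin{gathered}
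Mf_j=\nabla V(z_{j+1}-z_j)-\nabla V(z_j-z_{j-1})+O(\rho^{2+\delta}),\\
V(\theta,y)=\mathrm{Re}\left(Je^{-i\theta+iPy}\right),
\end{gathered} \tag{14}
$$

where terms containing $z_0$ or $z_{N+1}$ are omitted.

### C. Logarithmic trajectories

First drop the remainder in Eq. (14). The potential satisfies $V(z+sd)=e^{-s}V(z)$. With $Z=Je^{-i\theta+iPy}$, its gradient is

$$
\nabla V=(\mathrm{Im}Z,\ -b\,\mathrm{Im}Z-a\,\mathrm{Re}Z).
$$

Equation (8) is therefore equivalent to $\nabla V(z_*)=Md$.

Define $z^0(t)$ by $\sum_jz^0_j=0$ and

$$
z^0_{j+1}-z^0_j=z_*+d\,\ln\frac{t^2}{j(N-j)} .
$$

Then $\nabla V(z^0_{j+1}-z^0_j)=j(N-j)Md/t^2$ and $\ddot z^0_j=(N+1-2j)d/t^2$. The identity

$$
j(N-j)-(j-1)(N-j+1)=N+1-2j
$$

shows that $z^0$ solves the truncated equations. The weights $j(N-j)$ are those of the zero-energy Toda orbit, as for kinks [13]. The relative phase allows them to work for any invertible $M$, with no assumption on the sign of the interaction.

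Now restore the remainder. Write $z=z^0+\hat z(\tau)$ with $\tau=\ln t$, and let $Y=(\hat z,\hat z_\tau)$. The truncated force, multiplied by $t^2$, is a smooth function of $\hat z$ alone. For $|Y|\le1$ we have $\rho=O(1/t)$. The full equation $\ddot z=f(z,\dot z)$ thus becomes

$$
Y_\tau=\mathcal AY+H(\tau,Y),\qquad |H|\le C\left(|Y|^2+e^{-\delta\tau}\right),
$$

with a constant matrix $\mathcal A$ and a smooth function $H$.

Choose $\gamma\in(0,\delta)$ so that no eigenvalue of $\mathcal A$ has real part $-\gamma$. Let $\mathcal P_-$ and $\mathcal P_+$ be the spectral projectors for real parts below and above $-\gamma$. Consider the map

$$
Y\mapsto\int_{\tau_0}^\tau e^{\mathcal A(\tau-\tau')}\mathcal P_-H\,d\tau'-\int_\tau^\infty e^{\mathcal A(\tau-\tau')}\mathcal P_+H\,d\tau'
$$

on the convex set of continuous functions satisfying $|Y|\le e^{-\gamma\tau}$ for $\tau\ge\tau_0$.

Its images are bounded by $C(e^{-\gamma\tau_0}+e^{-(\delta-\gamma)\tau_0})e^{-\gamma\tau}$, so it preserves this set when $\tau_0$ is large. It is continuous under locally uniform convergence, and its images are equicontinuous. The Schauder-Tychonoff theorem gives a fixed point. Hence $\ddot z=f(z,\dot z)$ has a solution with

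$$
z=z^0+O(t^{-\gamma}),\qquad \nu=\dot z^0+O(t^{-1-\gamma}). \tag{15}
$$

### D. The exact solution

Along the trajectory (15), $iU_t-S'(U)=E$ with $\|E\|\le C_nt^{-n}$. We now show that the linearized flow amplifies errors by at most a fixed power of $t$, independent of $n$.

Put $L_t=S''(U)$ and $X_j=\partial U/\partial z_j$. Differentiating Eq. (11) with respect to $z_j$ gives

$$
i\dot X_j-L_tX_j=\partial_{z_j}E-i\,\partial_{z_j}f\cdot\partial_\nu U\in\mathcal O_2 .
$$

For $t\ge t_0(n)$, it follows that

$$
\begin{gathered}
\|U-\Phi\|+\|\dot U\|+\|X_j-\xi_j\|+\|\dot X_j\|\le C/t,\\
\|i\dot X_j-L_tX_j\|\le C/t^{2}.
\end{gathered} \tag{16}
$$

Here and in the rest of this subsection, $C$ is independent of $n$. This is possible because the $n$-dependent terms belong to $\mathcal O_3$ and are absorbed by increasing $t_0(n)$. In particular,

$$
\|L_tX_j\|\le C/t,\quad \langle X_j,iX_l\rangle=O(1/t),\quad \langle X_j,i\zeta_l\rangle=M\delta_{jl}+O(1/t). \tag{17}
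$$

Let $u=U+\psi$ solve Eq. (2) with $\psi(t_1)=0$, where $t_1>t_0$. Since $M$ is invertible, there is a unique decomposition

$$
\psi=\sum_jq_j\cdot X_j+w,\qquad \langle w,i\zeta_j\rangle=0 .
$$

We have $i\psi_t=L_t\psi+\mathcal F$, with $\|\mathcal F\|\le C_nt^{-n}+C\|\psi\|^2$ as long as $\|\psi\|\le1$. Therefore

$$
w_t=-iL_tw-\sum_j\dot q_j\cdot X_j-i\mathcal F_1,\qquad \|\mathcal F_1\|\le\|\mathcal F\|+C|q|/t^2 . \tag{18}
$$

Differentiating the orthogonality conditions, and using Eq. (17), yields

$$
|\dot q|\le C(\|w\|+\|\mathcal F_1\|). \tag{19}
$$

For the projections $m_j=\langle w,iX_j\rangle$ and for the quadratic energy, Eq. (18) gives

$$
\begin{aligned}
\dot m_j&=\langle w,i\dot X_j-L_tX_j\rangle-\sum_l\langle\dot q_l\cdot X_l,iX_j\rangle-\langle\mathcal F_1,X_j\rangle,\\
\frac{d}{dt}\langle L_tw,w\rangle&=\langle\dot L_tw,w\rangle-2\sum_j\dot q_j\cdot\langle w,L_tX_j\rangle-2\langle L_tw,i\mathcal F_1\rangle .
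\end{aligned}
$$

By Eqs. (16), (17), and (19),

$$
|\dot m|\le C\Big(\frac{\|w\|}t+\|\mathcal F_1\|\Big),\qquad
\Big|\frac d{dt}\langle L_tw,w\rangle\Big|\le C\|w\|\Big(\frac{\|w\|}t+\|\mathcal F_1\|\Big). \tag{20}
$$

Define

$$
\mathcal N^2=\langle L_tw,w\rangle+C_0|m|^2+|q|^2/t^2 .
$$

The first component of $i\xi_j$ is $-\phi_j$. Thus Eq. (9) shows that $\mathcal N$ is equivalent to $\|w\|+|q|/t$. In particular, $\|\psi\|\le Ct\mathcal N$ and $\|\mathcal F_1\|\le\|\mathcal F\|+C\mathcal N/t$.

As long as $\mathcal N\le t^{-3}$, we also have $\|\psi\|^2\le C\mathcal N/t$. Equations (19) and (20) then give

$$
\Big|\frac{d\mathcal N^2}{dt}\Big|\le\frac{2C_*}{t}\mathcal N^2+C_nt^{-n}\mathcal N,
$$

with $C_*$ independent of $n$. We now fix $n\ge C_*+5$. Integration backward from $t_1$ yields

$$
\mathcal N(t)\le C_n\int_t^{t_1}(t'/t)^{C_*}t'^{-n}\,dt'\le C_nt^{1-n}.
$$

For large $t_0$, this is smaller than $\frac12t^{-3}$. By continuity, the bound holds on all of $[t_0,t_1]$, with $t_0$ independent of $t_1$.

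Finally, let $t_1\to\infty$. The solutions are bounded in $H^1$, and their time derivatives are bounded in $H^{-1}$. A subsequence converges weakly in $H^1$ at each time, and locally uniformly in $(x,t)$. The limit solves Eq. (2), is continuous in $H^1$ by Duhamel's formula, and satisfies $\|u-U\|=O(t^{2-n})$. Together with Eqs. (15) and (16), this proves Result 1.

### E. Double- and triple-pole solutions in the integrable limit

As a check, take $\Delta=0$, $g_{jl}=1$, and the polarized soliton $\phi=\eta\,\mathrm{sech}(\eta x)e^{ibx}\mathbf e$ of Section IV C. Here $\mathbf e$ is a real unit vector with $\Sigma\mathbf e=-b\mathbf e$.

Then $a=\eta$, $\mathbf c=2\eta\mathbf e$, and $J=4\eta^3$. Also $d\cdot\zeta=ix\phi/\eta$, so $(Md)_1=0$ and $d\cdot Md=-1/\eta$. Equation (8) gives $e^{\eta y_*}=4\eta^4$. In the notation $\eta=2|\lambda_I|$ of Ref. [5],

$$
y_{j+1}-y_j=\frac1{|\lambda_I|}\ln\frac{8\lambda_I^2t}{\sqrt{j(N-j)}}+o(1).
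$$

For $N=2$ and $N=3$, the arguments of the logarithm are $8\lambda_I^2t$ and $4\sqrt2\lambda_I^2t$. Both agree with the exact solutions of Ref. [5].

## IV. MULTI-POLE SOLITONS UNDER THE ZEEMAN SPLITTING

Split $\Omega=\Omega_\parallel+\Omega_\perp$ into parts that commute and anticommute with $\Sigma$. Then $\Omega_\parallel=(v-v_*)\Sigma$, and the eigenvalues of $\Omega$ are $\pm\omega$, where

$$
\omega=\sqrt{k^2(v-v_*)^2+\alpha^2\Delta^2/(4k^2)} .
$$

**Result 2.** *Let $v\ne v_*$. An admissible soliton, and hence an MP soliton of every order, exists in each of the following cases.*

*(a) The constants $\alpha,\kappa,\Delta$, and $g_{jl}>0$ are arbitrary, and $\mu_c-\mu>0$ is sufficiently small.*

*(b) We have $g_{jl}=1$, $\mu=-\eta^2/2$, $k\le\Lambda\eta$, and $\omega\le c_\Lambda\eta^2$. Here $\Lambda>0$ is arbitrary, and $c_\Lambda>0$ depends only on $\Lambda$.*

*(c) The values $v\ne0$ and $\mu<-k|v|$ are arbitrary, and $|\Delta|$ and $|g_{jl}-1|$ are sufficiently small.*

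Case (b) contains all sufficiently large amplitudes at any Zeeman splitting. It also contains static solitons of any given amplitude, provided $\kappa\neq0$ and $\Delta\neq0$ is small.

We use the standard fact that the soliton of the scalar cubic NLSE satisfies condition 2 [19]. We also use two observations.

First, $\langle L\phi,\phi\rangle=-2\langle h\phi,\phi\rangle<0$ and $L\xi=0$ for every soliton. The spectral part of condition 2 therefore holds whenever $L$ has at most three nonpositive eigenvalues, counted with multiplicity.

Second, if $a=a_2$ and $a_1<s<a_2$, then $e^{sx}\phi$ is an $H^2$ null vector of

$$
h(p+is)-\mathcal V,\qquad \mathcal V=\mathrm{diag}\Big(\sum_lg_{jl}|\phi_l|^2\Big). \tag{21}
$$

Injectivity of this operator thus implies $a=a_1$.

### A. Small-amplitude solitons

We justify, in the present setting, the band-edge reduction used for SOC solitons in Ref. [20].

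Let $h_c$ denote $h$ at $\mu=\mu_c$. As $\mu\to\mu_c$ we have $a_1\to0$, while Eq. (4) keeps $a_2$ away from zero. Hence $\det h_c$ has a single real zero $p_0$, which is exactly double.

The matrix $h_c(p_0)$ is nonzero, since otherwise $h_c\ge0$ would force $h_c'(p_0)=p_0+\Sigma=0$. Let $\mathbf e$ be its real unit null vector. The lower eigenvalue of $h_c$ behaves as $(p-p_0)^2/(2m_*)$ near $p_0$, with $m_*>0$. It is at least $c(p-p_0)^2$ for all real $p$, with some $c>0$.

Set $\mu=\mu_c-\epsilon^2$ and $\phi=\epsilon e^{ip_0x}A(\epsilon x)$. The soliton equation becomes

$$
A=K_\epsilon G(A),\qquad K_\epsilon(p)=\epsilon^2\left[h_c(p_0+\epsilon p)+\epsilon^2\right]^{-1}.
$$

We have $0\le K_\epsilon\le(1+cp^2)^{-1}$. Locally uniformly in $p$, $K_\epsilon$ tends to

$$
K_0=\frac{\mathbf e\mathbf e^T}{1+p^2/(2m_*)} .
$$

These two facts give convergence in operator norm.

The limiting equation is the scalar NLSE. Its soliton is $A_0=\sqrt{2/\Gamma}\,\mathrm{sech}(\sqrt{2m_*}\,x)\,\mathbf e$, where $\Gamma=\sum g_{jl}e_j^2e_l^2>0$. The operator $1-K_0G'(A_0)$ is a compact perturbation of the identity, and its null vectors $iA_0$ and $\partial_xA_0$ are odd under $\mathcal R$. The implicit function theorem, applied in the $\mathcal R$-even subspace of $H^1$, gives solutions $A_\epsilon\to A_0$. They satisfy condition 1.

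The number of nonpositive eigenvalues of the rescaled Hessian $K_\epsilon^{-1}-G'(A_\epsilon)$ equals the number of eigenvalues $\ge1$ of $K_\epsilon^{1/2}G'(A_\epsilon)K_\epsilon^{1/2}$. These compact operators converge in norm, and the limiting count is three. The count is thus at most three for small $\epsilon$. Also,

$$
\big\langle[1-K_\epsilon G'(A_\epsilon)]^{-1}K_\epsilon A_\epsilon,A_\epsilon\big\rangle,
$$

computed in the even subspace, converges to its negative scalar value. This proves condition 2.

Finally, take $s=a_2/2$ in Eq. (21). The inverse of $h(p+is)$ stays bounded as $\epsilon\to0$, whereas $\mathcal V=O(\epsilon^2)$. The operator (21) is therefore injective. This proves condition 3 and case (a).

### B. Stripe solitons

This construction requires only $\omega>0$, so it also applies at $v=v_*$. Rescale to $\eta=1$. Then $\Sigma$ and $\Omega/\omega$ range over compact sets, and all estimates below are uniform on them.

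At $\Omega=0$, there is a four-dimensional manifold of solitons. It consists of the translates of

$$
\phi_{\mathbf e}=\mathrm{sech}(x)\,e^{-i\Sigma x}\mathbf e,\qquad \mathbf e\in\mathbb C^2,\quad|\mathbf e|=1 . \tag{22}
$$

After the factor $e^{-i\Sigma x}$ is removed, the Hessian splits into two parts. Along $\mathbf e$, it is the scalar Hessian. On the orthogonal polarization, it is $\frac12p^2+\frac12-\mathrm{sech}^2x\ge0$, with null vector $\mathrm{sech}\,x$. Thus it has one negative eigenvalue, and its kernel is exactly the tangent space of the manifold.

We apply the Lyapunov-Schmidt reduction ([21], Chap. 2). Solving the equation in the normal directions gives a unique correction of order $\omega$. The correction is smooth in all parameters and respects all symmetries of $S$. Solitons correspond to critical points of $S$ on the corrected manifold.

This reduced function does not depend on position or overall phase, so it is defined on the Bloch sphere. It equals

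$$
\mathrm{const}+\mathbf e^\dagger\bar\Omega\,\mathbf e+O(\omega^2),
$$

with the error bound valid in $C^2$, where

$$
\bar\Omega=\frac12\int\mathrm{sech}^2x\;e^{i\Sigma x}\Omega e^{-i\Sigma x}dx=\Omega_\parallel+F\Omega_\perp,\qquad F=\frac{\pi k}{\sinh\pi k}. \tag{23}
$$

The matrix $\bar\Omega$ is traceless, with eigenvalues of modulus at least $F\omega$. After subtracting the constant and dividing by $\omega$, the reduced function is smooth up to $\omega=0$. For small $\omega$, it has a unique nondegenerate minimum, close to the lower eigenvector of $\bar\Omega$.

The reversal $\mathcal R$ acts as $\mathbf e\mapsto\mathbf e^*$. By uniqueness, the minimum is represented by a real vector, which gives condition 1.

The Hessian of the reduced function is the Schur complement of the normal block of $L$. That block is invertible and has one negative eigenvalue. Hence $L$ has one negative eigenvalue and a two-dimensional kernel.

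In the original units, the atom number is $\eta[2+O(\omega/\eta^2)]$. By the smoothness just noted, its $\eta$-derivative is $2+O(\omega/\eta^2)>0$. This proves condition 2.

At $\omega=0$, the roots of $\det h$ are $\pm k\pm i\eta$. Thus $a_2<2a_1$ when $c_\Lambda$ is small, which completes case (b).

At $v=0$, the profiles (22) are the stripe solitons of Ref. [5]. The weights $\beta_{1,2}$ used there are the components of $\mathbf e$ in the eigenbasis of $\Sigma$. Equation (23) shows that a weak Zeeman field selects

$$
2|\beta_1\beta_2|\to\frac{F|\alpha|}{\sqrt{\kappa^2+F^2\alpha^2}},\qquad F=\frac{\pi k/\eta}{\sinh(\pi k/\eta)} .
$$

For $\alpha\ne0$, the static MP solitons therefore keep a finite stripe contrast.

### C. Moving polarized solitons

Let $v\neq0$, $\Delta=0$, and $g_{jl}=1$. Then $a_{1,2}^2=-2(\mu\pm k|v|)$. Take

$$
\phi=a_1\,\mathrm{sech}(a_1x)\,e^{-i\Sigma x}\mathbf e,\qquad \Omega\mathbf e=-k|v|\mathbf e,
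$$

with $\mathbf e$ real. After removing $e^{-i\Sigma x}$, the Hessian is the direct sum of the scalar Hessian and the strictly positive operator $\frac12p^2+\frac12a_2^2-a_1^2\mathrm{sech}^2(a_1x)$. Conditions 1 and 2 hold.

A null vector of the operator (21) would give a solution of $(h-\mathcal V)w=0$ bounded by $Ce^{-sx}$. Its component along $\mathbf e$ decays faster than $e^{-a_1x}$ at $+\infty$, so it vanishes. The other component must decay at both ends because $s<a_2$, so it vanishes by positivity. The operator (21) is thus injective. It has Fredholm index zero, and is therefore invertible.

The implicit function theorem in the even subspace continues $\phi$ to small $\Delta$ and $g_{jl}-1$. The bound on the eigenvalue count, the sign of $\langle L^{-1}\phi,\phi\rangle$, and the invertibility of the operator (21) all persist. This proves case (c).

## V. LOSS OF SYMMETRIC DOUBLE-POLE SOLITONS AT THE CRITICAL VELOCITY

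Let $v=v_*$, $\alpha\Delta\neq0$, and $g_{jl}=1$. Then $\Omega$ anticommutes with $\Sigma$, and Eq. (2) has the mirror symmetry

$$
\Pi u(x)=-(\Omega/\omega)\,u(-x).
$$

The static DP solitons of Ref. [5] with $|\beta_1|=|\beta_2|=1/\sqrt2$ have a symmetry of this type.

Let $\phi$ be the soliton of Section IV B. Uniqueness of the minimum forces its polarization to satisfy $\Omega\mathbf e=-\omega\mathbf e$. Hence $\Pi\phi=\phi$.

**Result 3.** *Suppose, in addition, that $\omega<k\eta$. For either sign, Eq. (2) has no $H^1$ solution with $\Pi u=\pm u$ such that*

$$
\big\|u(t)-e^{i\theta(t)}\big[\phi(\cdot+D(t)/2)\pm\phi(\cdot-D(t)/2)\big]\big\|\to0,\qquad D(t)\to\infty,
$$

*as $t\to+\infty$.*

No rate of convergence or separation is assumed. The obstruction is the sequence of potential barriers created by oscillating tails, a mechanism known from soliton bound states [14,22].

By Eq. (3), the roots now satisfy $p^2=k^2-\eta^2\pm2i\sqrt{k^2\eta^2-\omega^2}$. The decaying modes have simple exponents $P=b+ia$ and $-P^*$, with $b\ne0$.

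The antilinear symmetry $\Pi\mathcal R$ fixes $\phi$ and interchanges these modes. Both therefore occur in the tail, and their integrals in Eq. (13) are $J\neq0$ and $J^*$. With $\phi_{1,2}=\phi(\cdot\pm D/2)$ and $\Phi=\phi_1\pm\phi_2$, we obtain

$$
\begin{aligned}
S(\Phi)-2S(\phi)&=\mp\langle\phi_2,G(\phi_1)\rangle+O(De^{-2aD})\\
&=\mp2|J|e^{-aD}\cos(bD+\arg J)+o(e^{-aD}).
\end{aligned} \tag{24}
$$

Suppose that a solution as in Result 3 exists. Since $M$ is invertible, the implicit function theorem lets us redefine $\theta$ and $D$, continuously for large $t$, so that $\psi=e^{-i\theta}u-\Phi$ is orthogonal to the pair $i\zeta_1$. By the mirror symmetry, it is also orthogonal to $i\zeta_2$. We still have $\|\psi\|\to0$ and $D\to\infty$.

The conservation laws, evaluated at $t\to\infty$, give $S(u)=2S(\phi)$ and $\langle u,u\rangle=2\langle\phi,\phi\rangle$. The second identity and the symmetry imply

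$$
\langle\psi,\phi_1\rangle=\pm\langle\psi,\phi_2\rangle=O(\|\psi\|^2+De^{-aD}).
$$

Expand the first identity about $\Phi$, using $S'(\Phi)=O(e^{-aD})$ and Eq. (9). For large $t$,

$$
0\ge S(\Phi)-2S(\phi)+\tfrac14c_0\|\psi\|^2-CD^2e^{-2aD}.
$$

By Eq. (24), this requires $\pm\cos(bD+\arg J)\ge-o(1)$ at all large times. That is impossible, since $D(t)$ is continuous and unbounded and $b\ne0$. Result 3 follows.

For uniform SOC, $\kappa=0$, the critical velocity is zero. An arbitrarily weak Zeeman field then excludes these static symmetric DP solitons. For $\kappa\ne0$, the same field makes $v_*\ne0$, and Result 2(b) provides static MP stripe solitons of every order.

## VI. CONCLUSIONS

Bright MP solitons of every order exist under helicoidal SOC without integrability or Galilean invariance. Their positions and phases follow Eq. (7). The constants in this law are determined by the tail and the mass matrix of a single soliton, and they reduce to the known double- and triple-pole values in the Manakov limit. The excluded velocity $v_*=\kappa\Delta/[2(\alpha^2+\kappa^2)]$ is the only one at which the two tail modes can decay at the same rate. There, their interference blocks the separation of mirror-symmetric pairs of the lower-energy stripe soliton.

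The results concern the zero background and the limit $t\to+\infty$. They do not assert that the train is stable, or that it emerges from an elastic collision. Outside the regimes of Result 2, admissibility of the single soliton remains a condition to be checked. The existence of asymmetric trains at $v=v_*$, and the persistence of MP states on nonzero backgrounds, are left open.

## APPENDIX A: THE MASS MATRIX AND THE LOWER BOUND (9)

The first component $\zeta^{(1)}$ of $\zeta$ satisfies $L\zeta^{(1)}=-\phi$. By condition 2, $\langle L\zeta^{(1)},\zeta^{(1)}\rangle<0$. Any $w\perp\phi$ obeys $\langle Lw,\zeta^{(1)}\rangle=0$. Since $L$ has only one negative direction, $\langle Lw,w\rangle\ge0$ for all such $w$.

If equality holds, then $Lw$ is a multiple of $\phi$, and pairing with $\zeta^{(1)}$ gives $Lw=0$.

Suppose that $M\nu=0$. Then $w=\nu\cdot\zeta$ is orthogonal to $\phi$ and has $\langle Lw,w\rangle=0$. Hence $\nu\cdot B\phi=-Lw=0$. Since $\phi$ is localized, $\nu=0$. Thus $M$ is invertible.

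Because $\langle\xi,i\zeta\rangle=M$, no nonzero element of $\ker L$ is orthogonal to the pair $i\zeta$. So $L$ is strictly positive on the subspace orthogonal to $\phi$ and $i\zeta$. The form of $h$ is coercive in $H^1$, and the form of $G'(\phi)$ is weakly continuous. If Eq. (9) failed for one pulse with every $C_0$ and $c_0$, a normalized sequence would have a nonzero weak limit in this subspace with $\langle Lw,w\rangle\le0$. This proves Eq. (9) for one pulse.

For $N$ pulses, choose real functions $\chi_j$ with $\sum\chi_j^2=1$, $\chi_j=1$ for $|x-y_j|\le D/3$, and $|\chi_j'|\le C/D$. Then

$$
\langle hw,w\rangle=\sum_j\langle h\chi_jw,\chi_jw\rangle-\frac12\sum_j\int|\chi_j'w|^2dx .
$$

Apply the one-pulse bound to each $\chi_jw$ and sum. The errors from the cutoffs and the tails are $o(1)\|w\|^2$ as $D\to\infty$. This gives Eq. (9).

## APPENDIX B: SOLUTION OF EQUATION (10)

Consider the self-adjoint operator

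$$
\mathcal L_z(W,\tilde f)=\Big(L_zW-i\sum_j\tilde f_j\cdot\zeta_j,\ \big(-\langle W,i\zeta_j\rangle\big)_j\Big)
$$

on $L^2\times\mathbb R^{2N}$, with domain $H^2\times\mathbb R^{2N}$.

For one pulse, its kernel is trivial. Pairing the first equation with $\xi$ gives $M\tilde f=0$, so $\tilde f=0$ and $W\in\ker L$. The second equation then gives $W=0$.

For $N$ pulses, suppose that $\mathcal L_z(W,\tilde f)\to0$ along a sequence with $D\to\infty$ and $\|W\|_{H^2}+|\tilde f|=1$. Every weak limit of $(T(z_j)^{-1}W,\tilde f_j)$ lies in the one-pulse kernel, so it is zero. Local compactness gives $G'(\Phi)W\to0$ in $L^2$, and also $\tilde f\to0$. Then $hW\to0$ in $L^2$, which contradicts the normalization.

Thus $\mathcal L_z$ is uniformly bounded below for large $D$. Being self-adjoint, it is uniformly invertible. The identity $hW=E+G'(\Phi)W+i\sum_j\tilde f_j\cdot\zeta_j$ extends the bound to every $H^s$. Each $z$-derivative of $\mathcal L_z$ is uniformly bounded on these spaces. Repeated use of $\partial_z\mathcal L_z^{-1}=-\mathcal L_z^{-1}(\partial_z\mathcal L_z)\mathcal L_z^{-1}$ completes the proof.
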